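# Markov equivalence of max-linear Bayesian networks by vertex deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Hollering, Sullivant and Tran proved that d-separation and ∗-separation define the same Markov equivalence classes of directed acyclic graphs. We give a short proof based on one identity: two vertices are ∗-connected given $K$ exactly when they are d-connected after deleting all but at most one vertex of $K$. Deleting vertices preserves classical Markov equivalence, so no case analysis of path shapes is needed. The same argument works for any bound on the number of colliders.

## 1. The theorem and its history

### Definitions

All graphs are finite directed acyclic graphs (DAGs). We write $G[U]$ for the subgraph induced on $U$, and $G-X$ for the subgraph obtained by deleting the vertices of $X$. The set $\operatorname{An}(K)$ consists of $K$ and all its ancestors.

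A *walk* is a sequence of vertices in which consecutive vertices are adjacent. A *path* is a walk without repeated vertices. An interior occurrence of $v$ on a walk is a *collider* if it has the form $\to v\leftarrow$, and a *non-collider* otherwise.

Let $i\ne j$ be vertices outside a set $K$. A walk from $i$ to $j$ is *connecting given $K$* if all its colliders lie in $\operatorname{An}(K)$ and none of its non-colliders lies in $K$. Following [1, Definitions 2.4 and 2.5], the vertices $i$ and $j$ are

- *d-connected* given $K$ if there is a connecting path between them;
- *∗-connected* given $K$ if there is such a path with at most one collider.

Otherwise they are *d-separated*, respectively *∗-separated*, written $i\perp_d j\mid K$ and $i\perp_* j\mid K$. Two sets are separated if every vertex of one is separated from every vertex of the other, so it suffices to consider single vertices.

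The *pattern* of a DAG consists of its skeleton (the underlying undirected graph) and its unshielded colliders (the triples $u\to v\leftarrow w$ with $u,w$ distinct and non-adjacent).

**Theorem** ([1, Theorem 3.4]). *For DAGs $G$ and $H$ on the same vertex set, the following are equivalent.*

- **(D)** *$G$ and $H$ have the same d-separations.*
- **(S)** *$G$ and $H$ have the same ∗-separations.*
- **(P)** *$G$ and $H$ have the same pattern.*

The d-separations of $G$ are the conditional independences valid in all Gaussian Bayesian networks on $G$ [8]. The ∗-separations play the same role for max-linear Bayesian networks [2]. The theorem therefore says that the two families have the same Markov equivalence classes.

### Previous work

The equivalence (D)⇔(P) is the classical theorem of Verma and Pearl [4]; see also [5, 6].

The proof in [1] takes the Verma–Pearl theorem as given and works in auxiliary *conditional reachability DAGs*. An inductive lemma shows that each edge of the auxiliary graph of $G$ yields one of three configurations in that of $H$. The lemma is applied to every edge of five possible path shapes, and the resulting combinations are examined. This gives (D)⇒(S).

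The converse is not written out in [1]. It follows from the result of Améndola, Hollering and Nowell that the PC algorithm has the same output under both criteria [3, Section 3]. They also observe that the two criteria agree when $|K|\le1$. For the theorem itself they cite [1].

I know of no other proof of (D)⇒(S). The recent preprint [9] also cites [1], but I could not consult its full text, and this comparison does not cover it.

### What is new

The new ingredient is the *deletion identity* (Lemma 2). For nonempty $K$ it is equivalent to

$$
i\perp_* j\mid K\ \text{ in } G
\quad\Longleftrightarrow\quad
i\perp_d j\mid \{k\}\ \text{ in } G-(K\setminus\{k\})\ \text{ for every } k\in K .
$$

The difficulty in [1] is to move a connecting path from $G$ to $H$ without acquiring a second collider. The Verma–Pearl theorem gives no control on the number of colliders. The identity supplies that control, because a second collider is never needed once only one conditioning vertex remains. Its proof concerns a single graph, and it replaces the auxiliary DAGs, the inductive lemma and the case analysis.

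Section 2 is the whole proof, given the same classical theorem that [1] uses. Section 3 proves that classical theorem from the definitions, so the argument depends on no outside result. Section 4 gives an extension.

## 2. The proof

We begin with the standard fact that walks are as good as paths.

**Lemma 1.** *A connecting walk can be shortened to a connecting path with no more colliders.*

*Proof.* If a vertex $v$ occurs twice, cut out the stretch between the two occurrences and merge them. Only the merged occurrence needs checking.

If it is an endpoint or a non-collider, then so was one of the two original occurrences, and $v\notin K$. If it is a collider, the original walk had the form $\cdots\to v\cdots v\leftarrow\cdots$. Following the arrows along the walk from the first $v$, we meet a collider no later than the second $v$. Hence $v\in\operatorname{An}(K)$, and the new collider replaces an old one. Repeat until no vertex occurs twice. ∎

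**Lemma 2 (deletion identity).** *The vertices $i,j$ are ∗-connected given $K$ in $G$ if and only if, for some $L\subseteq K$ with $|L|\le1$, they are d-connected given $L$ in $G-(K\setminus L)$.*

*Proof.* On either side, a connecting path without colliders is just a collider-free path of $G$ that avoids $K$. So we need only consider paths with colliders.

(⇒) Let $\pi$ be a connecting path with a single collider $c$. Take a shortest directed path from $c$ to $K$, possibly of length zero, and let $k$ be its last vertex. Neither this path nor $\pi$ meets $K\setminus\{k\}$. So $L=\{k\}$ works.

(⇐) Let $\pi$ be a connecting path given $L$ in $G-(K\setminus L)$, with first collider $a$ and last collider $b$. Then $L=\{k\}$ for some $k$, and this subgraph contains directed paths, possibly of length zero, from $a$ and from $b$ to $k$. The walk

$$
\underbrace{i\ \cdots\to a}_{\text{along }\pi}\to\cdots\to k\leftarrow\cdots\leftarrow\underbrace{b\leftarrow\cdots\ j}_{\text{along }\pi}
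$$

has $k$ as its only collider and meets $K$ nowhere else. Apply Lemma 1. ∎

For example, take the Cassiopeia graph $1\to4\leftarrow2\to5\leftarrow3$ and $K=\{4,5\}$. Deleting either vertex of $K$ disconnects $1$ from $3$, so $1\perp_*3\mid K$.

**Proof of the Theorem.**

**(P)⇒(D).** This is the Verma–Pearl theorem; see Section 3.

**(P)⇒(S).** If $G$ and $H$ have the same pattern, then so do $G-X$ and $H-X$ for every set $X$. By (P)⇒(D), these subgraphs have the same d-separations. By Lemma 2, $G$ and $H$ have the same ∗-separations.

**(S)⇒(P) and (D)⇒(P).** We use the usual argument for recovering the pattern (cf. [3, 4]).

Let $i,j$ be non-adjacent. By acyclicity we may name them so that $j$ is not a descendant of $i$. We claim that no path from $i$ to $j$ is connecting given the parent set $\operatorname{pa}(i)$. A path starting with $i\leftarrow$ has a non-collider in $\operatorname{pa}(i)$. A path starting with $i\to$ cannot be directed all the way to $j$, so it has a first collider. That collider is a descendant of $i$, so by acyclicity it is not in $\operatorname{An}(\operatorname{pa}(i))$. This proves the claim.

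Under either criterion, the pattern can now be read from the separations:

- Two vertices are adjacent if and only if no set separates them.
- A common neighbour $v$ of non-adjacent $i,j$ satisfies $i\to v\leftarrow j$ if and only if some set separating $i$ and $j$ omits $v$. Indeed, a common child is omitted by the parent set above. Any other common neighbour gives a collider-free path $i,v,j$, which is connecting given every set that omits $v$. ∎

## 3. The classical step

For completeness we prove (P)⇒(D). The argument uses moral graphs, following the approach of [5, 7]. No novelty is claimed for this section.

The *moral graph* $M(G)$ is the undirected graph in which two vertices are joined if they are adjacent in $G$ or have a common child. It depends only on the pattern. A *sink* is a vertex without children.

Fix $i,j,K$ and put $T=K\cup\{i,j\}$. Call a vertex set $U$ containing $i$ and $j$ a *witness in $G$* if

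- **(W1)** every sink of $G[U]$ lies in $T$;
- **(W2)** $M(G[U])$ contains a path from $i$ to $j$ that avoids $K$.

The next lemma is a form of the moralization criterion of [7].

**Lemma 3.** *The vertices $i,j$ are d-connected given $K$ in $G$ if and only if there is a witness in $G$.*

*Proof.* (⇒) The set $U=\operatorname{An}(T)$ satisfies (W1). A connecting path lies in $U$, because from any of its vertices the arrows along the path lead to an endpoint or a collider. Colliders are never consecutive, so skipping them gives a path as in (W2).

(⇐) Insert common children where needed into the path of (W2). This gives a walk from $i$ to $j$ in $G[U]$ with no non-collider in $K$. Among all such walks, choose one with the fewest colliders.

Suppose it has a collider $c\notin\operatorname{An}(K)$. A directed path from $c$ to a sink of $G[U]$ then avoids $K$. By (W1) it ends at $i$ or $j$, say at $i$. Replace the part of the walk from $i$ to this collider by that path, traversed backwards. This removes a collider and creates none, a contradiction. So the walk is connecting, and Lemma 1 applies. ∎

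**Proof of (P)⇒(D).** By Lemma 3 and symmetry, it suffices to show that an inclusion-minimal witness $U$ in $G$ is a witness in $H$. The graphs $G'=G[U]$ and $H'=H[U]$ have the same pattern. Hence $M(G')=M(H')$, and (W2) holds in $H$.

Suppose (W1) fails in $H$, so that $H'$ has a sink $v\notin T$. By (W1) in $G$, the vertex $v$ has a child $c$ in $G'$. Every parent $p$ of $v$ in $G'$ is adjacent to $c$, since otherwise $p\to v\leftarrow c$ would be an unshielded collider of $H'$ but not of $G'$. By acyclicity, $p\to c$ in $G'$. Therefore deleting $v$ from $G'$ creates no new sink and destroys no moral edge between the remaining vertices.

The neighbours of $v$ in $M(G')=M(H')$ are its parents in $H'$, and these are pairwise joined in the moral graph. So the path in (W2) can skip $v$. Thus $U\setminus\{v\}$ is a witness in $G$, contradicting minimality. ∎

## 4. Any bound on the number of colliders

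For an integer $r\ge0$, call $i,j$ *$r$-separated* given $K$ if no connecting path between them has at most $r$ colliders. The case $r=1$ is ∗-separation. These criteria are all different, as one sees by conditioning on the sinks of a zigzag $\bullet\to\bullet\leftarrow\bullet\to\cdots\leftarrow\bullet$.

**Proposition 4.** *For every $r\ge0$, two DAGs on the same vertex set have the same $r$-separations if and only if they have the same pattern.*

*Proof.* The recovery of the pattern in Section 2 applies unchanged. For the converse, it suffices to prove Lemma 2 with "at most $r$ colliders" on one side and $|L|\le r$ on the other.

Given a connecting path with at most $r$ colliders, choose a shortest directed path from each collider to $K$. Let $L$ be the set of their last vertices. Then $|L|\le r$, and neither the given path nor the chosen paths meet $K\setminus L$. So the given path is connecting given $L$ in $G-(K\setminus L)$.

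Conversely, take a connecting path given $L$ in $G-(K\setminus L)$. At each collider outside $L$, insert a detour down a shortest directed path to $L$ in this subgraph and back again. The colliders of the resulting walk are exactly its visits to $K$, and all of them lie in $L$. Whenever a vertex of $L$ occurs twice, cut out the stretch between the two occurrences; the merged occurrence is again a collider. We end with a walk that is connecting given $K$ in $G$ and has at most $|L|\le r$ colliders. Apply Lemma 1. ∎
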